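\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof}. }{\hfill{\bf Q.E.D.}\par\medskip}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\begin{document}
\title{{\bf PLURICANONICAL SYSTEMS AND FIBRATIONS OF LOW DEGREE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of a theorem of Tsuji. For a smooth projective
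$n$-fold $X$ of general type, either $|mK_X|$ is birational for all
\[
m\geq C_n:=\Big\lceil\sum_{\ell=1}^{n}\sqrt[\ell]{2}\,\ell\Big\rceil+1,
\]
or $X$ has a rational fibration whose general fiber, of dimension $d\geq1$,
is mapped birationally by a pluricanonical system onto a variety of degree at
most $C_n^{d^2}d^d$. The proof uses the Kawamata--Viehweg vanishing theorem
once and is otherwise elementary. It lowers the bound to $(dC_n)^d$.
MSC 14E05, 14C20
\end{abstract}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex projective $n$-fold of general type, and write
$\Phi_m$ for the rational map defined by $|mK_X|$. Since $K_X$ is big,
Kodaira's lemma shows that $\Phi_m$ is birational onto its image for all large
$m$. We denote by $r(X)$ the least positive integer $r$ such that this holds
for every $m\geq r$.

\medskip\noindent
{\bf Problem} Estimate $r(X)$, and describe the varieties for which it is
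large.
\medskip

One has $r(X)\leq3$ for curves by the Riemann--Roch theorem, and $r(X)\leq5$
for surfaces by Bombieri \cite{bo}. In general the following is known. We shall
not use it.

\begin{theorem}[\cite{hm,tky,ts2}]
$r(X)$ is bounded by a constant depending only on $n$.
\end{theorem}

Tsuji \cite{ts} gave two explicit answers to the problem, which we state under
their original numbers. We set
\[
C_n:=\Big\lceil\sum_{\ell=1}^{n}\sqrt[\ell]{2}\,\ell\Big\rceil+1 .
\]

\begin{theorem}\label{family}
At least one of the following is true.
\begin{enumerate}
\item $\Phi_m$ is birational for all $m\geq C_n$.
\item There are an integer $\alpha$ and a dominant family of subvarieties of
$X$, of dimension $d\geq1$, which $\Phi_\alpha$ maps birationally onto
varieties of degree at most $C_n^{d}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
At least one of the following is true.
\begin{enumerate}
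\item $\Phi_m$ is birational for all $m\geq C_n$.
\item There are an integer $\alpha$ and a rational fibration
$f:X\dashrightarrow Y$ whose general fiber has dimension $d\geq1$ and is
mapped birationally by $\Phi_\alpha$ onto a variety of degree at most
$C_n^{d^2}d^d$.
\end{enumerate}
\end{theorem}

Here a rational fibration is a dominant rational map with irreducible general
fiber. As in \cite{ts}, the case $d=n$ is allowed. Theorem \ref{main} is the
main theorem of \cite{ts}, and our purpose is to give it a {\bf short direct
proof}. We also prove Theorem \ref{family}. Both follow, with $\alpha=r(X)$,
from a sharper statement.

\begin{theorem}\label{sharp}
Suppose that $r=r(X)\geq3$, and let $\lambda>nr/(r-2)$ be rational.
\begin{enumerate}
\item $X$ has a rational fibration whose general fiber has dimension $d\geq1$
and is mapped birationally by $\Phi_r$ onto a variety of degree at most
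$(2d\lambda)^d$.
\item $X$ has a dominant family of subvarieties, of some dimension $d\geq1$,
which $\Phi_r$ maps birationally onto varieties of degree at most
$2\binom{n-1}{d-1}\lambda^d$.
\end{enumerate}
\end{theorem}

For instance, if $\Phi_m$ fails to be birational for a single $m\geq4$, we may
take $\lambda=2n$ and obtain fibers of degree at most $(4nd)^d$.

In \cite{ts}, Theorem \ref{main} is reached through Theorem \ref{family}. One
cuts down the zero loci of multiplier ideals as in Angehrn--Siu \cite{as},
using an analytic Zariski decomposition, and repeats this in families. One then
joins the resulting subvarieties into chains and applies Nadel's product
theorem \cite{nad}. Later constructions of fibrations with bounded fibers
\cite{cj,w} also pass through log canonical centers.

Our proof of Theorem \ref{main} has two steps. Since $\Phi_{r-1}$ is not
birational, the vanishing theorem gives one curve on $\Phi_r(X)$ whose degree
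is small compared with its multiplicity at a very general point (Section 4).
We then take a subvariety of {\bf least dimension} which is saturated with
respect to such curves. Minimality shows both that it is the fiber of a
fibration and that its degree is small (Section 3). We need no multiplier
ideals, no families or chains of curves, and no quotient theorem.

The closest earlier work is that of Ein, K\"uchle and Lazarsfeld \cite{ekl}.
The vanishing argument of Section 4 is the standard one of Demailly
\cite[Proposition 1.3]{ekl}. Lemma \ref{diff} is a form of
\cite[Proposition 2.3]{ekl}, with derivations of the field $\C$ in place of
differentiation along a parameter space. The bound $(da)^d$ of Proposition
\ref{fib} is that of \cite[Theorem 3.1]{ekl}, which produces subvarieties but
not a fibration. The comparison of consecutive multiplicity loci goes back to
\cite{nad,ca,kmm} and is also used in \cite{ts}. That small Seshadri constants
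force fibrations was shown by Nakamaye \cite{nak} and Hwang--Keum \cite{hk};
see \cite{cp} for a recent account of related techniques. Working with an
extremal birational multiple is a familiar device in boundedness proofs, for
example in \cite{bi}. What we add is the single minimality argument of Section
3, and the observation that it suffices for Theorem \ref{main}.

Theorem \ref{family} is proved separately in Section 5, which is not needed for
Theorem \ref{main}. That section is a condensed two-point version of Helmke's
method \cite{he}, and we claim no new method there. Stronger estimates of the
same kind have recently been obtained by Han \cite{han}.

\section{Preliminaries}
Varieties and curves are reduced and irreducible. A fiber of a rational map
means the closure of a fiber in the domain of definition.

\subsection{Generic points}
Let $V$ be a variety defined over a countable algebraically closed field
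$k\subset\C$. A point of $V(\C)$ is {\bf $k$-generic} if it lies on no proper
closed subset defined over $k$. There are only countably many such subsets, and
a complex variety is never a countable union of proper closed subsets. We use
the following elementary facts.
\begin{enumerate}
\item[(a)] $\Aut(\C/k)$ permutes the $k$-generic points transitively.
Evaluation at such a point $x$ identifies $k(V)$ with a subfield $k(x)$ of
$\C$, and $k(x)$ is the fixed field of $\Aut(\C/k(x))$.
\item[(b)] Let $f$ be a rational map on $V$ defined over $k$, and let $F$ be
its fiber through a $k$-generic point. Then $F$ has the same dimension and
number of components as a general fiber, and the same degree if
$V\subset\PP^N$. The $k$-generic points of $V$ are dense in $F$, because a
proper closed subset of $V$ contains no component of a general fiber.
\end{enumerate}

\subsection{The vanishing theorem}
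\begin{theorem}[Kawamata--Viehweg, {\cite[Theorem 9.1.18]{la}}]\label{kv}
Let $L$ be a divisor on a smooth projective variety $M$. Suppose that
$L\equiv N+\Delta$, where $N$ is a nef and big $\Q$-divisor and $\Delta$ is a
$\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.
Then $H^i(M,K_M+L)=0$ for $i>0$.
\end{theorem}

\subsection{The systems $|rK_X|$ and $|(r-1)K_X|$}\label{setup}
Let $r=r(X)\geq3$. All our statements are birational, so after blowing up we
may assume that
\[
|rK_X|=|H|+B,
\]
where $|H|$ is free and the fixed part $B$ has simple normal crossing support.
Then $\phi:=\Phi_r$ is a birational morphism onto a variety $V\subset\PP^N$,
and $H$ is nef and big. With $\theta:=(r-2)/r$ we have
\begin{equation}\label{theta}
(r-2)K_X\equiv\theta H+\theta B,
\end{equation}
and the hypothesis on $\lambda$ in Theorem \ref{sharp} reads
$n/\lambda<\theta$.

Fix a countable algebraically closed field $k\subset\C$ over which $X$, $B$,
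$\phi$ and $|(r-1)K_X|$ are defined. A $k$-generic point of $X$ lies outside
$B$, and $\phi$ is an isomorphism over a neighborhood of its image.

\begin{lemma}\label{pair}
There are distinct $k$-generic points $x,y\in X$ such that every section of
$(r-1)K_X$ vanishing at one of them vanishes at the other.
\end{lemma}
\begin{proof}
If $|(r-1)K_X|$ is empty, any two will do. Otherwise no $k$-generic point is a
base point. By the definition of $r$, the map $\Phi_{r-1}$ is not birational,
so its general fiber is not a single point. By (b), some fiber contains two
$k$-generic points.
\end{proof}

The next lemma is all we need to know about $C_n$.

\begin{lemma}\label{num}
If $n\geq2$ and $r>C_n$, then $\lambda:=2C_n/(n+2)$ satisfies
$\lambda>nr/(r-2)$.
\end{lemma}
\begin{proof}
We have $\sqrt[\ell]{2}\,\ell>\ell+\log2>\ell+\frac12$, and the term with
$\ell=1$ equals $2$. So the sum defining $C_n$ exceeds
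$\frac12n(n+2)+\frac12$, and its round-up is at least $\frac12n(n+2)+1$. Thus
$C_n-2\geq\frac12n(n+2)$, and
\[
\frac{nr}{r-2}\leq\frac{n(C_n+1)}{C_n-1}<\frac{nC_n}{C_n-2}
\leq\frac{2C_n}{n+2}.
\]
\end{proof}

\section{Fibration of varieties by short curves}
In this section $V\subset\PP^N$ is any projective variety defined over a
countable algebraically closed field $k\subset\C$, and $a>0$ is a real number.
We call a curve $\Gamma\subset V$ {\bf short at} a point $x\in\Gamma$ if
\[
\deg\Gamma\leq a\cdot\mult_x\Gamma .
\]

\begin{proposition}\label{fib}
If some curve is short at a $k$-generic point of $V$, then $V$ has a rational
fibration whose general fiber has dimension $d\geq1$ and degree at most
$(da)^d$.
\end{proposition}

\subsection{Differentiation of coefficients}
\begin{lemma}\label{diff}
Let $F\subset\PP^N$ be a variety defined over a countable algebraically closed
field $k'\subset\C$, and let $\Gamma\subset F$ be a curve through a
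$k'$-generic point $y$ of $F$. Let $P$ be a form of degree $m$ with complex
coefficients, not identically zero on $F$. Then, with orders of vanishing
taken on $F$,
\[
\ord_wP\ \geq\ \ord_yP-\frac{m\deg\Gamma}{\mult_y\Gamma}
\qquad\text{for all }w\in\Gamma\cap F_{\rm reg}.
\]
\end{lemma}
\begin{proof}
All but countably many points of $\Gamma$ are $k'$-generic in $F$. Since the
order is upper semicontinuous on $F_{\rm reg}$, we may assume that $w$ is one
of them. Work in a standard affine chart containing $y$ and $w$. There the
coordinate ring of $F$ is $A\otimes_{k'}\C$ for a $k'$-algebra $A$. A
$k'$-derivation $\partial$ of $\C$ acts on this ring through the second factor,
that is, on the coefficients of polynomials. It does not raise degrees, and by
the Leibniz rule it lowers the order at any point by at most one.

At $w$, a positive order can be lowered by exactly one. Indeed, let
$u_1,\dots,u_d\in A$ be a transcendence basis over $k'$. As $w$ is generic, the
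functions $t_i=u_i-u_i(w)$ are local coordinates at $w$, and the numbers
$u_i(w)$ are algebraically independent over $k'$. Hence there are
$k'$-derivations $\partial_i$ of $\C$ with $\partial_it_j=\delta_{ij}$. If $P$
has order $e>0$ at $w$, with leading form $Q(t)$, then
$\partial_iP\equiv\partial Q/\partial t_i$ modulo $\fm_w^e$. This is nonzero
for some $i$.

Applying $\ord_wP$ such derivations, we obtain a polynomial $P'$ of degree at
most $m$ with $P'(w)\neq0$ and $\ord_yP'\geq\ord_yP-\ord_wP$. Since $P'$ is
not identically zero on $\Gamma$, B\'ezout's theorem gives
$m\deg\Gamma\geq\ord_yP'\cdot\mult_y\Gamma$.
\end{proof}

\subsection{Construction of a fibration}
\begin{definition}
A subvariety $Z\subseteq V$ is {\bf saturated at} $x\in Z$ if there is a
countable union $\Sigma$ of closed subsets of $V$, with $x\notin\Sigma$, such
that $Z$ contains every curve which is short at a point of $Z\setminus\Sigma$.
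\end{definition}
In this case $Z$ is saturated at every point of $Z\setminus\Sigma$. When $x$ is
$k$-generic, we always enlarge $\Sigma$ so that it contains all points of $V$
which are not $k$-generic. Shortness and saturation are preserved by
$\Aut(\C/k)$, and $V$ itself is saturated at every point.

Let $d$ be the {\bf least dimension} of a subvariety which is saturated at some
$k$-generic point of $V$. Under the hypothesis of Proposition \ref{fib}, every
$k$-generic point has a short curve by (a). Hence $d\geq1$.

\begin{lemma}\label{fibers}
For each $k$-generic point $x$, exactly one $d$-dimensional subvariety $F_x$ is
saturated at $x$. There is a rational map on $V$, defined over $k$, whose fiber
through each such $x$ is $F_x$.
\end{lemma}
\begin{proof}
Existence follows from (a). Suppose that $Z$ and $Z'$ both qualify, with
exceptional sets $\Sigma$ and $\Sigma'$. Let $W$ be a component of $Z\cap Z'$
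through $x$. Remove from $W$ the sets $\Sigma$, $\Sigma'$ and the other
components of $Z\cap Z'$. These are countably many closed sets, none containing
$W$, so some points remain, and they are $k$-generic. A curve which is short at
a remaining point lies in $Z\cap Z'$, and hence in $W$. So $W$ is saturated at
these points. By the minimality of $d$ we get $Z=W=Z'$.

By uniqueness, $F_{\sigma x}=\sigma F_x$ for $\sigma\in\Aut(\C/k)$. In
particular the Chow point $[F_x]$ is fixed by $\Aut(\C/k(x))$, so it has
coordinates in $k(x)\simeq k(V)$. These coordinates define a rational map $f$
over $k$, and $f(x')=[F_{x'}]$ for every $k$-generic $x'$ by (a).

Let $\Sigma$ be the exceptional set of $F_x$. For $y\in F_x\setminus\Sigma$,
uniqueness gives $F_y=F_x$. So $F_x$ is contained in the fiber of $f$ through
$x$. Conversely, a $k$-generic point $y$ of this fiber satisfies
$y\in F_y=F_x$, and such points are dense in the fiber by (b).
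\end{proof}

\subsection{Degree of the fibers}
\begin{lemma}\label{degree}
$\deg F_x\leq(da)^d$.
\end{lemma}
\begin{proof}
Put $F=F_x$ and let $\Sigma$ be its exceptional set. Choose a countable
algebraically closed field $k'\supset k$ over which $F$ and the closed sets
making up $\Sigma$ are defined. The $k'$-generic points of $F$ lie in
$F_{\rm reg}\setminus\Sigma$. Fix one of them, say $z$.

Suppose that $\deg F>(da)^d$. The forms of degree $m$ on $F$ make up a space of
dimension asymptotic to $(\deg F)\,m^d/d!$. Vanishing to order $>dam$ at $z$
imposes asymptotically $(da)^dm^d/d!$ conditions. So for large $m$ there is a
form $P$ of degree $m$, not identically zero on $F$, with $\ord_zP>dam$. The
sets
\[
Z_j:=\{y\in F_{\rm reg}\mid\ord_yP>jam\}\qquad(0\leq j\leq d)
\]
are proper closed subsets of $F_{\rm reg}$. Choose components $W_j$ of $Z_j$
with
\[
z\in W_d\subseteq W_{d-1}\subseteq\cdots\subseteq W_0 .
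\]
These $d+1$ irreducible sets have dimensions between $0$ and $d-1$. Hence
$W_{j+1}=W_j=:W$ for some $j$.

Let $y\in W$ be $k'$-generic in $F$ and lie on no other component of $Z_j$.
Since $z\in W$, this excludes only countably many proper closed subsets of
$\overline{W}$. Let $\Gamma$ be short at $y$. Then $\Gamma\subseteq F$, because
$y\notin\Sigma$. As $\ord_yP>(j+1)am$, Lemma \ref{diff} gives
$\Gamma\cap F_{\rm reg}\subseteq Z_j$, and therefore
$\Gamma\subseteq\overline{W}$. Thus $\overline{W}$ is saturated at $y$, which
is $k$-generic in $V$. Since $\dim W<d$, this contradicts the minimality of
$d$.
\end{proof}

Proposition \ref{fib} follows from Lemmas \ref{fibers} and \ref{degree} and
(b).

\section{Proof of Theorem \ref{main}}
We first prove Theorem \ref{sharp} (1), in the notation of Section
\ref{setup}. Let $x,y$ be the points of Lemma \ref{pair}.

\begin{lemma}\label{short}
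For some $p\in\{x,y\}$ there is a curve $\Gamma\ni p$ with
$H\cdot\Gamma\leq2\lambda\mult_p\Gamma$.
\end{lemma}
\begin{proof}
Suppose not. Then $H\cdot\Gamma\geq\lambda(\mult_x\Gamma+\mult_y\Gamma)$ for
every curve $\Gamma\subset X$. Let $\pi:\tilde X\to X$ be the blowing up of $x$
and $y$, and let $E$ be the sum of the two exceptional divisors. Then
$\pi^*H-\lambda E$ is nef, so
\[
\theta\pi^*H-nE=\frac n\lambda(\pi^*H-\lambda E)
+\Big(\theta-\frac n\lambda\Big)\pi^*H
\]
is nef and big. By (\ref{theta}),
\[
L:=\pi^*\big((r-2)K_X-\lfloor\theta B\rfloor\big)-nE
\ \equiv\ (\theta\pi^*H-nE)+\pi^*\big(\theta B-\lfloor\theta B\rfloor\big).
\]
Since $x,y\notin B$, Theorem \ref{kv} applies to $L$. As
$K_{\tilde X}=\pi^*K_X+(n-1)E$, it gives
\[
H^1\big(\tilde X,\ \pi^*((r-1)K_X-\lfloor\theta B\rfloor)-E\big)=0 .
\]
Hence sections of $(r-1)K_X-\lfloor\theta B\rfloor$ take arbitrary values at
$x$ and $y$. The same is then true of $(r-1)K_X$, contrary to Lemma
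\ref{pair}.
\end{proof}

With $a=2\lambda$, the curve $\phi(\Gamma)$ is short at the $k$-generic point
$\phi(p)$ of $V$. Proposition \ref{fib} gives a fibration of $V$ whose general
fiber has dimension $d\geq1$ and degree at most $(2d\lambda)^d$. A general
fiber meets the open set over which $\phi$ is an isomorphism, so composing with
$\phi$ proves Theorem \ref{sharp} (1).

Now suppose that the first alternative of Theorem \ref{main} fails, so that
$r>C_n$. Since $C_1=3$, we have $n\geq2$. Take $\lambda=2C_n/(n+2)$, as Lemma
\ref{num} permits. Then $2\lambda\leq C_n$, and
\[
(2d\lambda)^d\leq(dC_n)^d\leq C_n^{d^2}d^d .
\]
This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{family}}
\subsection{Multiplier ideals and log canonical centers}
Let $D$ be an effective $\Q$-divisor on $X$. Fix $p\in X$, and let $\fm$ be the
maximal ideal of $\OO=\OO_{X,p}$. Below, $E$ runs over the prime divisors over
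$X$ whose center contains $p$, and $A_D(E)$ is the log discrepancy of $E$ with
respect to $(X,D)$.

We say that $D$ is lc (resp.\ klt) at $p$ if $A_D(E)\geq0$ (resp.\ $>0$) for
all $E$. If $D$ is lc at $p$, its lc centers through $p$ are the centers of the
$E$ with $A_D(E)=0$. We also count $X$ itself as an lc center. Following
\cite{he}, we set
\[
b_p(D):=\max\{s\mid A_D(E)\geq s\ord_E\fm\text{ for all }E\}.
\]
This is a rational number in $[0,n]$. It is zero exactly when $\{p\}$ is an lc
center.

For a nonzero ideal $\fa\subset\OO$, the multiplier ideal $\JJ(D\cdot\fa^s)$
consists of the $f\in\OO$ with $\ord_Ef+A_D(E)>s\ord_E\fa$ for all $E$. It is
enough to test the divisors on one log resolution. We quote two results.

\begin{theorem}[Nadel, {\cite[Theorem 9.4.8]{la}}]\label{nadel}
If $L$ is a divisor and $L-D$ is nef and big, then
$H^1(X,\OO_X(K_X+L)\otimes\JJ(D))=0$.
\end{theorem}

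\begin{theorem}[Summation formula, \cite{jm}; see also \cite{mu,tkg}]
For nonzero ideals $\fa,\fb$ and $s>0$, one has
$\JJ(D\cdot(\fa+\fb)^{s})=\sum_{u+v=s}\JJ(D\cdot\fa^u\fb^v)$, where
$u,v\geq0$. In particular, for $u,v>0$,
\begin{equation}\label{sum}
\JJ(D\cdot(\fa+\fb)^{u+v})\subseteq\JJ(D\cdot\fa^u)+\JJ(D\cdot\fb^v).
\end{equation}
\end{theorem}

Both parts of the next lemma are essentially due to Helmke \cite{he}. We derive
them from one inclusion of ideals. The last step of (2) is as in \cite{hw}.

\begin{lemma}\label{local}
Let $D$ be lc at $p$, and let $Z\ni p$ be an lc center of dimension $d$, with
ideal $I\subset\OO$.
\begin{enumerate}
\item Let $0\neq g\in\fm^q+I$ and let $t\geq0$ be rational. If
$D'=D+t\,{\rm div}(g)$ is lc at $p$, then $b_p(D')\leq b_p(D)-tq$.
\item If $b_p(D)>0$, then $\mult_pZ\leq\binom{n-1}{d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s>0$ put
\[
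J(\fa,s):=\{f\in\OO\mid\ord_Ef+A_D(E)\geq s\ord_E\fa\text{ for all }E\}.
\]
This ideal increases with $\fa$, and $J(\fa^j,s)=J(\fa,js)$. It is the
intersection of the ideals $\JJ((1-\eta)D\cdot\fa^{s'})$ for $\eta>0$ and
$s'<s$. Computing on a log resolution, we see that it equals each of them once
$\eta$ and $s-s'$ are small. We claim that
\begin{equation}\label{key}
J(\fa+I,s)\subseteq J(\fa,s)+I .
\end{equation}
This is trivial if $Z=X$. Otherwise choose $E_0$ with center $Z$ and
$A_D(E_0)=0$. Take $\varepsilon>0$ small, and then $\eta>0$ small with
$\eta\ord_{E_0}D\leq\varepsilon$. Put $\Delta=(1-\eta)D$. By (\ref{sum}),
\[
J(\fa+I,s)\subseteq\JJ(\Delta\cdot(\fa+I)^{s-\varepsilon})
\subseteq\JJ(\Delta\cdot\fa^{s-2\varepsilon})+\JJ(\Delta\cdot I^{\varepsilon}).
\]
The first summand is $J(\fa,s)$. An element $f$ of the second satisfies
$\ord_{E_0}f>\varepsilon-\eta\ord_{E_0}D\geq0$, so it lies in $I$. This proves
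(\ref{key}).

(1) Write $t=u/j$ and $b_p(D')=v/j$ with integers $u,v\geq0$ and $j>0$. Then
$1\in J(g^u\fm^v,1/j)$ and $g^u\fm^v\subseteq\fm^{qu+v}+I$. By (\ref{key}),
$1\in J(\fm^{qu+v},1/j)+I$. Since $I\subseteq\fm$, the ideal
$J(\fm^{qu+v},1/j)$ contains a unit. This means that $b_p(D)\geq tq+b_p(D')$.

(2) Put $b=b_p(D)$. Since $b>0$, we have $d\geq1$. Let $\fq$ be generated by
$d$ general linear combinations of local coordinates at $p$. Its image in
$\OO/I$ is a reduction of the maximal ideal, so by \cite[\S14]{ma} there is
$j_0$ with
\[
\fm^{j+j_0}\subseteq\fq^j+I\quad\text{for all }j,\qquad\text{and}\qquad
\mult_pZ\leq\dim_\C\OO/(\fq+I).
\]
Take $j$ so large that $s:=j(d+b)/(j+j_0)>d$. By (\ref{key}),
\[
\fm^d\subseteq J(\fm,d+b)\subseteq J(\fq^j+I,s/j)\subseteq J(\fq,s)+I .
\]
The divisor $E$ obtained by blowing up $\fq$ has $A_D(E)\leq d<s$ and
$\ord_E\fq=1$. Hence $J(\fq,s)\subseteq\fq$. Therefore
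$\fm^d\subseteq\fq+I$, and
\[
\mult_pZ\leq\dim_\C\OO/(\fq+\fm^d)=\binom{n-1}{d-1}.
\]
\end{proof}

\subsection{Construction of the family}
We prove Theorem \ref{sharp} (2), in the notation of Section \ref{setup}. Let
$x,y$ be the points of Lemma \ref{pair}. For an effective $\Q$-divisor
$D\equiv cH$, let $S(D)$ be the set of points of $\{x,y\}$ at which $D$ is lc.
Call $D$ {\bf admissible} if $S(D)\neq\emptyset$ and
\[
c+b_p(D)/\lambda<\theta\qquad\text{for all }p\in S(D).
\]
The zero divisor is admissible, since $n/\lambda<\theta$. Choose an admissible
$D$, and an lc center $Z$ of $D$ through a point of $S:=S(D)$, so that the pair
$(\#S,\dim Z)$ is lexicographically minimal. Put $d=\dim Z$.

\begin{lemma}\label{both}
$S\subseteq Z$ and $d\geq1$.
\end{lemma}
\begin{proof}
Suppose that $S\not\subseteq Z$, say $x\in Z$ and $y\in S\setminus Z$. Let $G$
be the pullback of a hypersurface containing $\phi(Z)$ but not $\phi(y)$. For
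small rational $\eta>0$, the divisor $D+\eta G$ is admissible and
$S(D+\eta G)=\{y\}$. This contradicts the minimality of $\#S$.

Suppose that $d=0$, say $Z=S=\{x\}$. Then $D$ is not lc at $y$. Let $G$ be the
pullback of a general hyperplane through $\phi(x)$, and put
\[
D'=(1-\eta)D+\delta G,\qquad0<\eta\ll\delta\ll1 .
\]
Then $D'\equiv c'H$ with $c'<\theta$, and $D'$ is klt at neither $x$ nor $y$.
By Bertini's theorem it is klt on a punctured neighborhood of $x$. So the
subscheme defined by $\JJ(D'+\theta B)$ contains $y$ and has $x$ as an isolated
point. By (\ref{theta}), $(r-2)K_X-D'-\theta B\equiv(\theta-c')H$ is nef and
big. By Theorem \ref{nadel}, every section of $(r-1)K_X$ on this subscheme
extends to $X$. Hence some section vanishes at $y$ but not at $x$, contrary to
Lemma \ref{pair}.
\end{proof}

\begin{lemma}
$\deg\phi(Z)\leq2\binom{n-1}{d-1}\lambda^d$.
\end{lemma}
\begin{proof}
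Since $d\geq1$ is minimal, no point of $S$ is an lc center. So Lemma
\ref{local} (2) gives $\mult_pZ\leq\binom{n-1}{d-1}$ for $p\in S$.

Suppose that the assertion fails. Take $m$ large with $q=\lambda m$ an integer.
Let $\Lambda\subseteq|mH|$ be cut out by the forms of degree $m$ which lie in
$\fm_p^q+I_Z$ at each $p\in S$. The number of conditions imposed is
asymptotically at most $2\binom{n-1}{d-1}\lambda^dm^d/d!$. Comparing with the
Hilbert polynomial of $\phi(Z)$, we see that some member of $\Lambda$ does not
contain $Z$. On the other hand, every form vanishing on $\phi(Z)$ satisfies the
conditions, and for large $m$ these forms cut out $\phi(Z)$. So the base locus
of $\Lambda$ has dimension $<d$ near $S$.

Let $G\in\Lambda$ be general. Let $t\geq0$ be the largest number such that
$D'=D+tG$ is lc at some point of $S$, and let $p$ be any such point. By Lemma
\ref{local} (1),
\[
c+tm+b_p(D')/\lambda\leq c+b_p(D)/\lambda<\theta .
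\]
Thus $D'$ is admissible, and $S(D')\subseteq S$. The same lemma gives
$t\leq n/q<1$.

Take a log resolution of $D$ and $\Lambda$. By Bertini's theorem it also
resolves $D'$. By the maximality of $t$, it carries a divisor $E$ whose center
contains $p$, with $A_{D'}(E)=0$ and $\ord_EG>0$. The components of the moving
part of $G$ have log discrepancy $1-t>0$, so $E$ belongs to the fixed part. Its
center therefore lies in the base locus of $\Lambda$. It is an lc center of
$D'$ through $p$ of dimension $<d$, which contradicts the choice of $(D,Z)$.
\end{proof}

Let $T$ be the smallest subvariety of the Chow variety of $V$ which is defined
over $k$ and contains $[\phi(Z)]$. Its members sweep out a closed set which is
defined over $k$ and contains a $k$-generic point, so they cover $V$. Like
$\phi(Z)$, a general member is a variety which meets the open set over which
$\phi$ is an isomorphism, and it has the same dimension and degree as
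$\phi(Z)$. Taking strict transforms on $X$ proves Theorem \ref{sharp} (2).

Finally, suppose that the first alternative of Theorem \ref{family} fails. Then
$r>C_n$ and $n\geq2$, and we again take $\lambda=2C_n/(n+2)$. We have
\[
2\binom{n-1}{d-1}\leq\Big(1+\frac n2\Big)^d\qquad(1\leq d\leq n).
\]
Indeed, this is clear for $d=1,2$, and for $d\geq2$ passing from $d$ to $d+1$
multiplies the left side by $(n-d)/d\leq n/2$. Hence
$2\binom{n-1}{d-1}\lambda^d\leq C_n^d$. This proves Theorem \ref{family}.

\end{document}
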